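# Exact poles and summation of the rational layers in the low temperature expansion of the three-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-temperature pressure of the simple-cubic Ising model can be sorted by two transverse spans and by the excess $J$ of wall area over the minimum for those spans. Huang proved that each layer is rational and evaluated four of them, leaving open the pole orders and the sum over $J$. We prove that the reduced denominator of layer $J$ is exactly $(1-x)^{J+2}(1-y)^{J+2}(1-x-y)^{J+1}$. We also find the leading polar coefficients and bound the numerator degree linearly in $J$. We then sum all layers. At low temperature the sum converges away from the three polar lines, and the poles of growing order on $x+y=1$ merge into one displaced simple pole. Nevertheless, the sum satisfies no algebraic differential equation in either span variable. The method is an exact renewal identity for the weights in the logarithm of the partition function.

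## Significance Statement

Exact statements about every order of an expansion are rare for the three-dimensional Ising model. We determine the strongest singularities of every layer in a recently introduced expansion and show that the layers can be added. Their sum gives the asymptotic contribution of very wide spin clusters at a fixed low temperature. We also prove that no finite algebraic differential equation in a span variable describes this sum.

## 1 Introduction

A thin droplet can be lengthened without increasing its excess wall area. Each such freedom produces a pole in the generating function of the spans. A local defect divides a thin stretch into shorter ones and so raises the pole order. To pass from individual layers to the whole expansion, one must know how many stretches a given excess can create, and whether their signed contributions cancel.

The finite-lattice method resolves the pressure by spans [2, 3]. Goupil, Cloutier and Nouboud counted polyominoes of minimum area, and of minimum area plus one, in a rectangle [4]. Goupil and Cloutier treated minimum volume in a prism [5]. Huang [1] introduced the excess layers and proved that their only possible denominator factors are $1-x$, $1-y$ and $1-x-y$. For $J\le3$ that paper found the reduced denominator $(1-t)^{J+4}(1-2t)^{J+1}$ at $x=y=t$. It left open the orders for general $J$, the growth of the numerators and the sum over $J$.

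We answer these questions with two established tools. Cutting at cone points comes from Ornstein–Zernike theory [6]; at excess zero it gives the description of a minimum polyomino as a staircase between two hooks [4]. Shrinking repeated columns to obtain finitely many reduced shapes follows Rechnitzer [7]. The new ingredients are a sharp bound on the number of stretches and a cancellation among the shapes that attain it. Rationality is reproved along the way.

Our last result is related to the solvability test of Guttmann and Enting [8]. Tu proved non-D-finiteness of the anisotropic high-temperature pressure [9]. Li, Li, Qi and Sun excluded algebraic differential equations for anisotropic expansions at high and low temperature [10], and Ref. [11] extended their low-temperature result to mixed derivatives. Those works vary the couplings independently. Here the couplings are equal and the extra variables record spans.

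# 2 Formal pressure and the theorems

## 2.1 Spans, wall area and cluster weights

Put $q=e^{-2K}$, where $K$ is the coupling, and $\varepsilon=q^2$. For finite $X\subset\mathbb Z^3$, let $P(X)$ count the edges with exactly one end in $X$. Attach a marker $z_s$ to each site and define

$$\Xi_T=\sum_{X\subseteq T}q^{P(X)}\prod_{s\in X}z_s,\qquad \phi(\mathbf n)=\Big[\prod_s z_s^{n_s}\Big]\log\Xi_T.\tag{1}$$

Here $\mathbf n:\mathbb Z^3\to\mathbb N$ is nonzero and $T$ is any finite set containing its support. The weight vanishes if the support is disconnected. A *cluster* is a function $\mathbf n$ with connected support, taken up to translation.

Expanding the logarithm shows that $\phi(\mathbf n)$ is a combination of powers $q^{P(X_1)+\dots+P(X_k)}$ with $\sum_i1_{X_i}=\mathbf n$. It is therefore a polynomial in $\varepsilon$ divisible by $q^{\|\mathbf n\|}$, where $\|\mathbf n\|=\sum|n_s-n_{s'}|$ is summed over lattice edges. For a connected set $S$ we have $\phi(1_S)=q^{P(S)}(1+O(\varepsilon))$.

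For a cluster with transverse spans $a,b$, put

$$h=a+b-2,\qquad m_0=4h+6,\qquad j=\tfrac12(\|\mathbf n\|-m_0),\qquad W=q^{-m_0}\phi(\mathbf n)x^{a-1}y^{b-1}.\tag{2}$$

The excess $j$ is nonnegative by (11) below, and $\varepsilon^j$ divides $W$. Only finitely many clusters have given $a,b,j$.

Let $f_{ab}(q)$ be the sum of $\phi$ over clusters with spans $a,b$. This is the span pressure called $J_{ab}$ in [1]. Write $f_{ab}=-\sum_mE_m(a,b)\log(1-q^m)$. The pressure layers and Euler layers are

$$F_J=\sum_{a,b}[q^{m_0+2J}]f_{ab}\;x^{a-1}y^{b-1},\qquad R_J=\sum_{a,b}E_{m_0+2J}(a,b)\,x^{a-1}y^{b-1},\tag{3}$$

and $Q_J(t)=R_J(t,t)$. Their sums are $F=\sum_J\varepsilon^JF_J$ and $R=\sum_J\varepsilon^JR_J$. Thus $F$ is the sum of $W$ over all clusters, and the pressure minus $3K$ is $q^6F(q^4,q^4,q^2)$.

Möbius inversion gives $E_m=\sum_{d\mid m}\mu(d)d^{-1}[q^{m/d}]f_{ab}$. As noted in [1], a divisor $d\ge2$ contributes to $R_J$ only if $m_0\le2J$. Hence $R_J-F_J$ is a polynomial of degree at most $J$.

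## 2.2 Exact poles and the sum over layers

Throughout, $u=1-x$, $v=1-y$ and $w=1-x-y$.

**Theorem 1.** *For every $J\ge0$ there is a polynomial $N_J$ of total degree at most $23J+31$ such that, in lowest terms,*

$$R_J=\frac{N_J(x,y)}{u^{J+2}\,v^{J+2}\,w^{J+1}}.\tag{4}$$

*On the line $w=0$, the function $w^{J+1}R_J$ equals $8(xy-1)^J$. The lowest homogeneous term in the Laurent expansion of $R_J$ at $u=v=0$ is*

$$3(-1)^{J+1}\sum_{i+k=J}\frac{(i+1)(k+1)}{u^{i+2}v^{k+2}}.\tag{5}$$

*The same statements hold for $F_J$.*

In particular, $Q_J$ has reduced denominator $(1-t)^{J+4}(1-2t)^{J+1}$ for all $J$, and

$$\lim_{t\to1}(1-t)^{J+4}Q_J=3(-1)^{J+1}\binom{J+3}{3},\qquad\lim_{t\to1/2}(1-2t)^{J+1}Q_J=8\Big(-\frac34\Big)^J.\tag{6}$$

For $J=3$ these are the values $60$ and $-27/8$ found by explicit assembly in [1].

**Theorem 2.** *Let $\Omega\subset\mathbb C^2$ be bounded and open.*

*(i) There is $c>0$ such that $F$ and $R$ converge for $(x,y)\in\Omega$ and $|\varepsilon|<c|uvw|$.*

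*(ii) If the closure of $\Omega$ avoids $uv=0$, then for some $\varepsilon_0>0$ both sums continue meromorphically to $\Omega\times\{|\varepsilon|<\varepsilon_0\}$. Their only singularity there is a simple pole with principal part $Z/(w-w_*)$. The functions $Z$ and $w_*$ are holomorphic in $\sigma=x-y$ and $\varepsilon$, and*

$$Z=8+O(\varepsilon),\qquad w_*=-\tfrac14(3+\sigma^2)\varepsilon+O(\varepsilon^2).\tag{7}$$

Fix $t_0\in(1/2,1)$, set $x=y=t$ and extract coefficients. For every sufficiently small fixed $q$, as $h\to\infty$,

$$\sum_{a+b=h+2}f_{ab}(q)=q^{4h+6}\Big(\tfrac12Z(0,q^2)\,t_*^{-h-1}+O(t_0^{-h})\Big),\qquad t_*=\tfrac12+\tfrac38q^2+O(q^4).\tag{8}$$

**Theorem 3.** *Neither $F$ nor $R$ satisfies a nontrivial polynomial relation among finitely many of its $y$-derivatives, including the function itself, with coefficients in $\mathbb C(x,y,\varepsilon)$. The same holds for $x$-derivatives. In particular, neither sum is algebraic or D-finite.*

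# 3 Proof of the denominator bound by cone points and runs

## 3.1 Factorization and projected geometry

Suppose that the supports $S_1,S_2$ of two clusters share only a site $s$, that both multiplicities there are one, and that no edge joins $S_1\setminus s$ to $S_2\setminus s$. Their *join* $\mathbf n=\mathbf n_1+\mathbf n_2-1_s$ satisfies

$$\phi(\mathbf n)=q^{-6}\phi(\mathbf n_1)\phi(\mathbf n_2),\qquad\|\mathbf n\|=\|\mathbf n_1\|+\|\mathbf n_2\|-6.\tag{9}$$

Indeed, write $\Xi_{S_i}=A_i(1+q^6z_sA_i')$ with $A_i,A_i'$ independent of $z_s$. Then $\Xi_{S_1\cup S_2}=A_1A_2(1+q^6z_sA_1'A_2')$, and the terms linear in $z_s$ in the logarithms give the first identity. The second follows edge by edge. Whenever $h$ is additive under a join, $W$ is multiplicative and $j$ is additive. A unit step in the $x$ direction has $W=(1-\varepsilon)x$.

Project the support to a polyomino $\Pi$ in the $xy$ plane. We call $y$ the *level*, with $x$ increasing eastward and $y$ northward. The *mass* of a cell is the sum of $\mathbf n$ over its fiber. A cell is *light* if its mass is one and *heavy* otherwise.

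A *bar* is a maximal horizontal or vertical interval of $\Pi$, possibly of one cell. Let there be $b+g_x$ horizontal bars and $a+g_y$ vertical bars, and put $g=g_x+g_y$. Let $r$ be the cycle rank of the adjacency graph of $\Pi$, and let $\beta$ count the bars containing a heavy cell. Counting edges along bars gives

$$|\Pi|=h+1+g+r,\qquad\#\text{edges}=h+g+2r.\tag{10}$$

Each fiber contributes at least $2$ to $\|\mathbf n\|$. Each bar contributes, in its own direction, at least twice its largest mass. Hence $\|\mathbf n\|/2\ge|\Pi|+a+b+g+\beta$, that is,

$$j\ge2g+r+\beta.\tag{11}$$

If $\beta=0$, the cluster is the indicator of a copy of $\Pi$ in one plane. We then call it *flat*, and equality holds in (11).

## 3.2 The renewal identity

A cell is a *cone cell of sign $+$* if no cell lies strictly northwest or strictly southeast of it. The sign $-$ is defined by reflection. A light cone cell is a *cone point*. We use the following observation twice.

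(A) If a $+$ cone cell $c$ has cells strictly southwest and strictly northeast of it, then there is no $-$ cone cell.

Indeed, every cell is weakly northeast or weakly southwest of $c$. It therefore has one of those two cells strictly southwest or strictly northeast of it.

An *end piece* is a cluster whose only $+$ cone point is the northeast corner of its bounding rectangle. A *link* has exactly two $+$ cone points, at the southwest and northeast corners. These corners are called *marked*.

The $+$ cone points of any cluster are linearly ordered. Cutting at all of them gives an end piece, a sequence of links and a half-turned end piece. Conversely, any such sequence can be joined, because opposite closed quadrants have no contacts except at their common corner. Joining changes no cell's status as a $+$ cone point, and $h$ is additive.

Let $\mathcal L$ and $\mathcal K$ sum $W$ over end pieces and links. Let $\mathcal C_2$ and $\mathcal C_0$ sum it over clusters with cone points of both signs and of neither sign. Inclusion–exclusion gives

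$$F=\frac{2\mathcal L^2}{1-\mathcal K}-\mathcal C_2+\mathcal C_0.\tag{12}$$

We need the lowest terms. A heavy cell lies in two bars, so (11) shows that a cluster with $j\le1$ is flat, with $g=0$ and $r=j$. Such a link has $h+1+j$ cells. By parity, a shortest path between its corners is a monotone staircase. For $j=0$ the link is therefore a unit step. For $j=1$ the extra cell closes a square at a turn, and the absence of further cone points leaves only that square.

The marked corner of a flat end piece with more than one cell is alone in neither its row nor its column. Otherwise its neighbor would be a second $+$ cone point. When $j=0$, (10) shows that each line between consecutive rows or columns is crossed by one edge. The piece then consists of two straight arms pointing west and south. Thus

$$\mathcal K=(1-\varepsilon)(x+y)+\varepsilon xy+O(\varepsilon^2),\qquad\mathcal L=1+\frac{xy}{uv}+O(\varepsilon).\tag{13}$$

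## 3.3 Excess controls the number of runs

A cell is *$x$-thin* if it is alone in its column. A maximal string of consecutive $x$-thin cells is an *$x$-passage*. A maximal string of consecutive light $x$-thin cells is an *$x$-run*. A maximal group of consecutive columns that each contain at least two cells is an *$x$-block*. Blocks are connected. A passage is *inner* if it lies between two blocks and *outer* otherwise. An inner passage is *free* if its cells are cone cells. The corresponding $y$-notions use rows.

**Lemma 1.** *Suppose $|\Pi|\ge2$. Let $\nu_x$ count the $x$-runs lying in no free passage, and let $\beta_x$ count the heavy $x$-thin cells. Then*

$$\nu_x\le2+2g_x+\beta_x,\qquad\nu_y\le2+2g_y+\beta_y.\tag{14}$$

*Moreover $\beta_x+\beta_y\le\beta$, strictly if $\beta>0$.*

*Proof.* There are at most two outer $x$-passages, and each heavy thin cell adds at most one run. It suffices to show that at most $2g_x$ inner passages are not free. This is clear if there are no blocks.

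Let the blocks be $B_1,\dots,B_M$ from west to east. Their ranges of levels are real intervals $I_i$ of lengths $|I_i|\ge1$. Block $B_i$ has at least $|I_i|+1$ horizontal bars, and each inner passage merges two bars. Therefore

$$g_x\ge\omega:=\sum_i|I_i|-(b-1).\tag{15}$$

Let $\lambda_i$ be the length of $I_i\cap\bigcup_{k<i}I_k$, and let $\rho_i$ be the length of $I_i\cap\bigcup_{k>i}I_k$. Both sequences sum to $\omega$.

Suppose the passage after $B_i$ is not free. Then the intervals $\bigcup_{k\le i}I_k$ and $\bigcup_{k>i}I_k$ share a unit segment ending at its level. Either $I_i$ or $I_{i+1}$ contains that segment, or both contain the opposite unit segment. In each case $\rho_i+\lambda_{i+1}\ge1$. The number of such passages is thus at most

$$\sum_{i<M}\min(1,\rho_i+\lambda_{i+1})\le2\omega\le2g_x.\tag{16}$$

Finally, $\beta_x+\beta_y$ counts distinct one-cell bars among those counted by $\beta$. Any heavy cell also lies in a bar of at least two cells. ∎

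## 3.4 Stretching and reduced clusters

Consider a cluster counted by $\mathcal L$, $\mathcal K$, $\mathcal C_0$ or $\mathcal C_2$. Call a run *movable* unless it contains a marked corner, and let $k_x,k_y$ count the movable runs. Put

$$U=1-(1-\varepsilon)x,\qquad V=1-(1-\varepsilon)y.$$

Flat straight rods, including the single site, contribute $U^{-1}+V^{-1}-1$ to $\mathcal C_2$. We set them aside there; they satisfy the pole and degree bounds below and do not affect the leading terms.

All cells of a run have the same cone status. Changing the length of a movable run preserves all cone statuses, the other runs, and $j,g_x,g_y$. By (9), one more cell in an $x$-run multiplies $W$ by $(1-\varepsilon)x$. The clusters thus fall into *families*. Each family has one *reduced* member, whose movable runs have length one, and it contributes

$$W(\text{reduced member})\;U^{-k_x}V^{-k_y}.\tag{17}$$

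In $\mathcal C_0$ no run lies in a free passage. The same is true in $\mathcal C_2$, because (A) or its reflection applies to the cells of a free passage. In both classes, therefore, $k_x=\nu_x$ and $k_y=\nu_y$.

We *complete* an end piece or link by attaching, at each marked corner, the two neighboring cells outside its rectangle. This preserves $j,g_x,g_y$. Each marked corner adds one outer run per axis. The other runs of the completion are the movable runs of the piece. Their cells are not $+$ cone points, and an added cell lies strictly northeast of each, so they lie in no free passage.

Lemma 1 and (11) now give

$$k_x\le\kappa+2g_x+\beta_x,\qquad k_y\le\kappa+2g_y+\beta_y,\qquad 2g+\beta_x+\beta_y\le j.\tag{18}$$

Here $\kappa=0$ for links, $\kappa=1$ for end pieces, and $\kappa=2$ for $\mathcal C_0,\mathcal C_2$. For pieces, $\beta_x,\beta_y$ refer to the completion.

**Lemma 2.** *Every reduced cluster has $h\le7j+13$.*

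*Proof.* We adapt the repeated-cut argument of [1]. The bounding rectangle has $h$ cuts between consecutive rows or columns. By (10), at most $g+2r$ cuts are crossed more than once, and these carry at most $2(g+2r)$ edges. Contract those edges. Each remaining edge is alone in its cut, so the result is a tree.

A leaf of this tree is a whole side of a cut and contains an extreme row or column. Hence there are at most four leaves, and at most six nodes of degree other than two. At most $2(g+2r)$ nodes contain a contracted edge. Every other node is a cell with two edges, each alone in its cut. Call it *straight* if the edges are collinear and a *bend* otherwise.

Removing such a cell leaves two components, each a side of one of the two cuts. It follows that a straight cell is thin and a bend is a cone cell. Each of these cells is an end of a bar, so at most $2\beta$ are heavy. Light straight cells lie in movable runs, so there are at most $j+4$ of them.

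Among three bends of sign $+$, the middle one has a neighbor of the first strictly southwest of it and a neighbor of the third strictly northeast. By (A), a cluster with a cone point of one sign has at most two bends of the other sign. Light bends are cone points, so in all four classes at most four bends are light.

The number of cuts crossed once is one less than the number of nodes. Therefore $h\le3(g+2r)+2\beta+j+13$, and (11) finishes the proof. ∎

## 3.5 Denominators and the pole at $w=0$

Lemma 2 leaves finitely many families at each excess. The ring $\mathcal O=\mathbb Q[x,y][[\varepsilon/u,\varepsilon/v]]$ contains $\varepsilon$, $u/U$ and $v/V$. By (17) and (18),

$$\mathcal K,\quad uv\,\mathcal L,\quad u^2v^2\mathcal C_0,\quad u^2v^2\mathcal C_2\ \in\ \mathcal O.\tag{19}$$

In (12), expand

$$\frac1{1-\mathcal K}=\sum_{k\ge0}\frac{(\mathcal K-x-y)^k}{w^{k+1}}.$$

Since $\mathcal K-x-y=O(\varepsilon)$, the denominator of $F_J$ divides the one in (4).

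Measure the degree of a rational function as numerator degree minus denominator degree. By Lemma 2, the coefficient of $\varepsilon^J$ in each of $\mathcal L,\mathcal K,\mathcal C_0,\mathcal C_2$ has degree at most $7J+13$. This is at most $20J$ for $J\ge1$. Hence $F_J$ has degree at most $20J+26$, and its numerator has degree at most $23J+31$.

Only the term $k=J$ gives a pole of order $J+1$ in $w$. On $w=0$ we have $uv=xy$, so (13) gives the coefficient $2\cdot2^2(xy-1)^J$. It remains to prove (5), which also shows that the powers of $u$ and $v$ are exact.

# 4 The leading pole at $x=y=1$

## 4.1 Tight clusters

Give $u,v,\varepsilon$ degree one, and expand every coefficient at $u=v=0$. The contribution (17) has no terms of degree below $j-k_x-k_y$, which is at least $-2\kappa$. Only families with $k_x+k_y=j+2\kappa$ affect the leading terms. We call them *tight*. The corresponding cluster, completed if it is a piece, has $\nu_x+\nu_y=j+4$, and we call any cluster with this property tight too.

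By Lemma 1 and (11), a tight cluster is a flat tree with $j=2g$. It has all four outer passages, and equality holds throughout (16) for both axes. Thus every $x$-block has one bar per row, and

$$\rho_i+\lambda_{i+1}\le1\qquad(1\le i<M).\tag{20}$$

A tight family has leading term

$$(\bar U\bar V)^{-\kappa}(\varepsilon/\bar U)^{2g_x}(\varepsilon/\bar V)^{2g_y},\qquad\bar U=u+\varepsilon,\quad\bar V=v+\varepsilon.\tag{21}$$

By (20), consecutive ranges share only an endpoint. Suppose both neighbors of $I_i$ lie above it. They overlap, so $\rho_{i-1}$ and $\lambda_{i+1}$ are positive, and (20) forces $\lambda_i=\rho_i=0$. All other ranges then lie above $I_i$, so $B_i$ contains the bottom cell. Likewise, a block with both neighbors below it contains the top cell.

Let $B_d$ and $B_e$ contain the bottom and top cells. If $M=1$, then $g_x=\omega=0$. Otherwise $d\ne e$, and we call the cluster *rising* if $d<e$. The other case is its mirror image.

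In a rising cluster the ranges descend to $I_d$, ascend to $I_e$, and then descend. The ranges $I_d,\dots,I_e$ tile the full range of levels. By (20), every other range has length one. Consequently

$$g_x=m+m',\qquad m=d-1,\quad m'=M-e.\tag{22}$$

This has two consequences.

First, a completed link has its bottom cell in the first block and its top cell in the last. If it is tight, then $g_x=0$, and likewise $g_y=0$. So the only tight links are unit steps. The leading term of $\mathcal K$ is therefore $2$, and that of $1/(1-\mathcal K)$ is $-1$.

Second, suppose that the bottom and top rows of a polyomino are single cells, with the bottom cell strictly west of the top cell. Then every cell has the bottom cell strictly southwest of it or the top cell strictly northeast of it. There is thus no $-$ cone cell. In particular, $\mathcal C_2$ has no tight family with $g_x>0$.

## 4.2 The shape of a tight cluster

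A *fold of order $m\ge1$* has $2m$ blocks, each a single column. From west to east they are:

- $m$ dominoes with ranges $[m-1,m],\dots,[0,1]$;
- a column hanging from level $0$ to some negative level;
- $m-1$ dominoes with ranges $[0,1],\dots,[m-2,m-1]$.

Consecutive blocks are joined by passages at their common level. A first passage meets the first domino at either of its two levels. A last passage, at level $m-1$, is followed by one terminal cell $p$. The fold thus has $2m+1$ horizontal passages and one vertical passage.

**Lemma 3.** *A rising tight cluster with $m\ge1$ is the join of a fold of order $m$, a staircase of north and east steps starting at $p$, and a half-turned tight end piece. The staircase is empty or begins with a north step.*

*Proof.* Put the top of $I_d$ at level $0$. The blocks before $B_d$ have two rows and lie in a tree, so they are dominoes. Their ranges cover $[0,m]$. Since every $\lambda_i\le1$, the blocks $B_{d+1},\dots,B_{d+m-1}$ are also dominoes, and $I_{d+m}$ starts at level $m-1$.

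Now $\lambda_{d+m}=1$ forces $\rho_{d+m-1}=0$. Hence all blocks from $B_{d+m}$ onward lie at level $m-1$ or higher. Let $p$ be the cell at which $B_{d+m}$ is entered, and let $\Pi'$ be the part of $\Pi$ from the column of $p$ eastward. Then $p$ is the southwest corner of $\Pi'$, and its column has at least two cells.

We next show that $B_d$ is one column. Rows $0,\dots,m$ each contain at least two cells. They belong to one $y$-block, which extends both west and east of $B_d$. Every cell of negative level belongs to $B_d$. A lower $y$-block would therefore have its range inside the range of this one, contradicting (20) for the other axis.

Also, $B_d$ has one bar per row and is entered and left at level $0$, so its top row is full. Two cells at level $-1$ would close a square. Thus all negative rows form the outer passage, and $B_d$ is one column. This identifies the fold.

Counting bars gives

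$$g_x(\Pi)=m+g_x(\Pi'),\qquad g_y(\Pi)=g_y(\Pi'),\qquad j(\Pi)=2m+j(\Pi').\tag{23}$$

Cut $\Pi'$ at its $+$ cone points into links and a half-turned end piece. Suppose a thin cell of $\Pi$ is one of these points. Its level is at least $m$, so it is also a $+$ cone cell of $\Pi$. It cannot lie in the eastern outer passage, since it would then lie in the top row, whose only cell belongs to a block. The northern outer passage is excluded in the same way. Its passage is therefore free.

Hence each non-free passage of $\Pi$ outside the fold lies in a movable run of one of the pieces, and different passages lie in different runs. By (18) and (23),

$$j(\Pi)+4\le2m+2+\sum_{\text{pieces}}(k_x+k_y)\le2m+2+j(\Pi')+2=j(\Pi)+4.\tag{24}$$

All the pieces are therefore tight, and the links are unit steps. The first step cannot be east, because $p$ is not alone in its column. ∎

## 4.3 Cancellation of the folds

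No cell of a fold is a $+$ cone cell. Each has either the top of the first domino strictly northwest of it or the bottom cell strictly southeast of it. On the other hand, every staircase cell in Lemma 3 at level $m$ or higher is a $+$ cone point.

Consider a tight end piece with $g_x>0$. Its completion has its top cell in the last block, so it is rising with $m=g_x$. In Lemma 3 the staircase ends at the marked corner, whose level is at least $m$. Since this is the only $+$ cone point of the piece, the staircase is one north step. Conversely, any fold followed by one north step is a tight end piece.

The leading term of $\mathcal L$ is therefore $\Phi+\Phi'$, where

$$\Phi=\frac2{\bar U\bar V}\sum_{m\ge1}(\varepsilon/\bar U)^{2m}$$

counts the fold families and $\Phi'$ counts the tight end-piece families with $g_x=0$. The leading terms of $2\mathcal L^2/(1-\mathcal K)$ with $g_x>0$ sum to

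$$-2(\Phi^2+2\Phi\Phi').\tag{25}$$

Now take a rising tight cluster in $\mathcal C_0$ with $m\ge1$. Its staircase must be empty, so it is a fold joined directly to a half-turned tight end piece. By equality in (24), every movable run of that piece contains a passage of the cluster.

Conversely, join any fold to a half-turned tight end piece whose movable runs have at least two cells. The marked corner is not thin, by Section 3.2. So the only run cell that can cease to be thin is one in the second row of the piece, and all movable runs survive. The join has no $+$ cone point, and it has no $-$ cone point by the last paragraph of Section 4.1. By (23) it is tight.

These families of $\mathcal C_0$ therefore correspond bijectively to pairs consisting of a fold family and a tight end-piece family. They contribute $\Phi(\Phi+\Phi')$. By (22) and (23), those with $m'=0$ contribute $\Phi\Phi'$. A half-turn shows that the families with $m=0$ and $m'\ge1$ also contribute $\Phi\Phi'$. Including mirror images, the leading terms of $\mathcal C_0$ with $g_x>0$ sum to

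$$2(\Phi^2+2\Phi\Phi').\tag{26}$$

The sums (25) and (26) cancel for each pair $(g_x,g_y)$ with $g_x>0$. By symmetry, all terms with $g_y>0$ cancel too. The leading term of $F$ is thus a constant multiple of $\bar U^{-2}\bar V^{-2}$. The constant is fixed by the known zeroth layer [1, 4],

$$Q_0(t)=\frac{1-4t+8t^2-6t^3+4t^4}{(1-t)^4(1-2t)}\sim\frac{-3}{(1-t)^4}\qquad(t\to1).$$

Expanding $-3(u+\varepsilon)^{-2}(v+\varepsilon)^{-2}$ in $\varepsilon$ gives (5). Adding the polynomial $R_J-F_J$ changes none of the conclusions. This proves Theorem 1.

# 5 Summation over all layers

## 5.1 Convergence

We use one standard consequence of the contour expansion [12; 13, Chapter 5]. There is $q_0\in(0,1/2)$ such that, for every box $T$ and $|q|\le q_0$, the polynomial $\Xi_T$ at $z_s\equiv1$ is nonzero and $|\log\Xi_T|\le|T|$.

Take second backward differences of $\log\Xi_{a\times b\times c}$ in both $a$ and $b$, divide by $c$, and let $c\to\infty$. The coefficientwise limit is $f_{ab}$. Cauchy's estimate gives

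$$\big|[q^m]f_{ab}\big|\le16ab\,q_0^{-m}.\tag{27}$$

Hence $|F_J|\le C^{J+1}$ on the bidisc $|x|,|y|\le q_0^4/2$. Here $C$ denotes constants independent of $J$. A bound of the same form holds there for the polynomial $u^{J+2}v^{J+2}w^{J+1}F_J$.

This polynomial has degree at most $23J+31$. A second use of Cauchy's estimate therefore bounds all its coefficients by $C^{J+1}$. On any bounded set we obtain

$$|F_J(x,y)|\le\frac{C^{J+1}}{|u|^{J+2}|v|^{J+2}|w|^{J+1}}.\tag{28}$$

The polynomial $R_J-F_J$ involves only areas $m\le4J$. By (27) it too is bounded by $C^{J+1}$ on bounded sets. This proves Theorem 2(i), and shows that $R-F$ is holomorphic there for small $\varepsilon$.

## 5.2 One simple pole

Use coordinates $(\sigma,w)$. Choose $\eta>0$ with $|u|,|v|\ge5\eta$ on $\Omega$, and let $\Sigma$ be the set of values of $\sigma$ on $\Omega\cap\{|w|<2\eta\}$. On $\Sigma\times\{|w|<3\eta\}$ both $|u|$ and $|v|$ are bounded below. Let $\mathcal H$ be the ring of holomorphic functions on this product.

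By (19), the four series in (12) belong to $\mathcal H[[\varepsilon]]$, and $1-\mathcal K=w+O(\varepsilon)$. Solving $\mathcal K=1$ order by order gives a unique formal root $w_*(\sigma,\varepsilon)=O(\varepsilon)$. Taking divided differences gives $1-\mathcal K=(w-w_*)D$ with $D\in1+\varepsilon\mathcal H[[\varepsilon]]$. It also gives

$$F=\frac{Z}{w-w_*}+H,\qquad Z=\frac{2\mathcal L^2}{D}\Big|_{w=w_*},\qquad H\in\mathcal H[[\varepsilon]].\tag{29}$$

The expansions (7) follow from (13), since $xy=(1-\sigma^2)/4$ on $w=0$.

So far (29) is formal. Coefficientwise integration around $|w|=2\eta$ gives

$$Z=\frac1{2\pi i}\oint F\,dw,\qquad Zw_*=\frac1{2\pi i}\oint wF\,dw.\tag{30}$$

By (28), both series converge for small $\varepsilon$, uniformly in $\sigma\in\Sigma$. Since $Z=8+O(\varepsilon)$, their quotient $w_*$ converges too. Choose $\varepsilon_0$ so small that $Z\ne0$ and $|w_*|<\eta/2$.

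The coefficient of $\varepsilon^J$ in $H=F-Z/(w-w_*)$ is now bounded by $C^{J+1}$ on the circle. The maximum principle extends this bound to the disc. After decreasing $\varepsilon_0$, formula (29) defines a meromorphic function for $|w|<2\eta$, and the original series converges for $|w|>\eta$. The two agree on the overlap. This proves Theorem 2(ii).

## 5.3 No algebraic differential equation

Define the strip series $G_b$ by

$$\sum_{b\ge1}G_b\,y^{b-1}=\frac{F(x,\varepsilon^2y,\varepsilon)}{(1-y)^2}.\tag{31}$$

Thus $G_b$ sums $q^{-4a-2}\phi(\mathbf n)x^{a-1}$ over clusters placed in rows $1,\dots,b$, up to translation along the other two axes. Cutting at every light $x$-thin cell and using (9) gives

$$G_b=\gamma+\ell^{\mathsf T}(I-\mathsf T_b)^{-1}\ell.\tag{32}$$

Here $\gamma$ counts clusters without such a cell. The entry $\ell_i$ counts those whose only such cell forms the last column, in row $i$. The entry $(\mathsf T_b)_{ii'}$ counts those with exactly two such cells, forming the first and last columns, in rows $i$ and $i'$.

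Suppose a cluster has $k\ge1$ columns of total mass at least two. Edges in the $x$ direction contribute at least $2$ to $\|\mathbf n\|/2$. The edges within a slice of constant $x$ contribute at least $2$. They contribute at least $3$ if the slice has mass at least two, with equality only for two adjacent sites of multiplicity one. The strip weight is therefore divisible by $\varepsilon^{k+1}$.

It follows that all entries in (32) lie in $\mathbb Q[x][[\varepsilon]]$, and that $\ell=\mathbf1+O(\varepsilon)$. Through order $\varepsilon^2$, only a unit step and a domino between two single sites contribute to $\mathsf T_b$. The domino points along $z$ or along $y$, and can be left from either of its sites. Hence

$$\mathsf T_b=(1-\varepsilon)xI+\varepsilon^2x^2(4I+\mathsf S_b)+O(\varepsilon^3),\tag{33}$$

where $\mathsf S_b$ is the sum of the degree and adjacency matrices of the path on $b$ vertices.

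Substitute $x=1+\varepsilon-(\xi+3)\varepsilon^2$. This is a ring homomorphism $\mathbb C[x][[\varepsilon]]\to\mathbb C[\xi][[\varepsilon]]$, and it sends $I-\mathsf T_b$ to $\varepsilon^2(\xi I-\mathsf S_b)+O(\varepsilon^3)$. It therefore applies to (32) and gives

$$\varepsilon^2G_b=\Gamma_b(\xi)+O(\varepsilon),\qquad\Gamma_b(\xi)=\mathbf1^{\mathsf T}(\xi I-\mathsf S_b)^{-1}\mathbf1.\tag{34}$$

Replacing $F$ by $R$ changes only $\gamma$, so it gives the same $\Gamma_b$.

For $1\le k\le b$, the vector with entries $\sin(\pi k(i-\frac12)/b)$ is an eigenvector of $\mathsf S_b$ with eigenvalue $2+2\cos(\pi k/b)$. Its entries have nonzero sum exactly when $k$ is odd, so these values of $k$ give the poles of $\Gamma_b$. For each odd prime $b$, the function $\Gamma_b$ thus has $(b-1)/2$ poles that occur in no earlier $\Gamma_{b'}$.

Suppose $F$ or $R$ satisfies an algebraic differential equation in $y$. Then so does the corresponding series (31). Clear denominators, make the substitution, and keep the lowest power of $\varepsilon$. We obtain a nontrivial relation

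$$\mathcal P(\xi,y,\Gamma,\theta\Gamma,\dots,\theta^n\Gamma)=0,\qquad\Gamma=\sum_b\Gamma_by^{b-1},\quad\theta=y\partial_y.$$

We finish with Hurwitz's linearization [14], used with a pole count as in [10, Section 2.4]. Choose $\mathcal P$ of least total degree in $\Gamma,\dots,\theta^n\Gamma$. Its partial derivatives $\mathcal P_i$ in these arguments then do not all vanish at $\Gamma$. Let $s$ be their least order in $y$, and put

$$\chi(b)=\sum_i(b-1)^i\,[y^s]\mathcal P_i.$$

This is a nonzero polynomial in $b$ with coefficients in $\mathbb C(\xi)$.

Let $\Gamma_{<b}$ be the truncation retaining $\Gamma_1,\dots,\Gamma_{b-1}$. For $b>s+1$, Taylor expansion of $\mathcal P$ about $\Gamma$ gives

$$\chi(b)\,\Gamma_b=-[y^{b-1+s}]\,\mathcal P(\xi,y,\Gamma_{<b},\dots,\theta^n\Gamma_{<b}).\tag{35}$$

The right side is a polynomial in $\xi,\Gamma_1,\dots,\Gamma_{b-1}$. Every new pole of $\Gamma_b$ must therefore be a zero of $\chi(b)$. For large $b$, the function $\chi(b)$ is nonzero and has a bounded number of zeros in $\xi$. This contradicts the count at prime $b$. Symmetry in $x$ and $y$ completes the proof of Theorem 3.

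# 6 Discussion

The two kinds of poles behave differently under summation. A long diagonal droplet has cone points, so its defects are inserted independently. They move the pole at $w=0$ without splitting it, and the orders $J+1$ arise from expanding that one moving pole. A long straight arm can also wander across the rectangle. This splits the pole near $x=1$ into a number of strip poles that grows with $b$. The splitting is invisible in the layer denominators, which contain the same three factors at every order.

The results have limits. The degree bound is crude, although it already shows that $R_J$ is determined by its coefficients with $a+b\le23J+33$. We have not made $\varepsilon_0$ explicit, and the argument does not approach the critical temperature. Theorem 3 concerns independent span variables. It does not decide whether the isotropic pressure $q^6F(q^4,q^4,q^2)$ satisfies a differential equation.

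# 7 Conclusion

Every excess layer has reduced denominator $(1-x)^{J+2}(1-y)^{J+2}(1-x-y)^{J+1}$, with explicit leading coefficients and a numerator of degree at most linear in $J$. The degree bound turns the usual contour estimate into convergence of the sum over layers away from the polar lines. That sum continues across $x+y=1$ with one simple pole, and it is differentially transcendental in each span variable.

## Data and code availability

No computation was used. The values quoted for comparison are those printed in [1].

## Artificial Intelligence (AI) Disclosure

The arguments and text of this paper were produced by an AI model.
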